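\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\T}{\mathbb T}
\newcommand{\Lb}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tig}{{\tilde g}}
\newcommand{\tih}{{\tilde h}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\dualG}{\widehat G}
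\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Deformation of Fell bundles via covariant representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Echterhoff proved that deforming a cross-sectional $C^*$-algebra of a
Fell bundle via its dual coaction gives the corresponding cross-sectional
algebra of the deformed Fell bundle. We give a short proof of this theorem for
all locally compact groups, all Fell bundles and all duality crossed-product
functors. For a twist, we tensor covariant representations with the associated
line bundle and observe that the conjugate line bundle undoes this operation.
No algebras of kernels, Borel sections or cocycles are needed. We also treat
deformation by automorphisms and by continuous families of twists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel's deformation of $C^*$-algebras \cite{Rieffel} was recast in terms of
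Landstad duality by Kasprzak \cite{Kasprzak}, and was extended to reduced
coactions and Borel cocycles by Bhowmick, Neshveyev, and Sangha \cite{BNS}.
In \cite{BE:deformation}, Buss and Echterhoff developed a version that also
covers maximal and exotic coactions (see \cite{BE:Fischer} for another
description).

Their procedure runs as follows. A coaction $(A,\delta)$ of a locally compact
group $G$ has a dual triple
$(B,\beta,\phi)=(A\rtimes_\delta\dualG,\widehat\delta,j_{C_0(G)})$.
A twist $\sigma=(\T\into G_\sigma\onto G)$ defines a line bundle over $G$. If
$E$ is its module of $C_0$-sections, then $B_\sigma=\K(E\otimes_\phi B)$ belongs
to a new triple $(B_\sigma,\beta_\sigma,\phi_\sigma)$. Landstad duality with
respect to a crossed-product functor $\rtimes_\mu$ turns this triple into the
deformed coaction $(A^\sigma,\delta^\sigma)$.

If $A=C^*_\mu(\A)$ for a Fell bundle $\A$ over $G$, one can instead twist the
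bundle. The main theorem of \cite{BE:Fell}, Theorem~6.17 there, identifies
$(B_\sigma,\beta_\sigma,\phi_\sigma)$ with the dual triple of the twisted bundle
$\A_\sigma$, so that
\[
(A^\sigma,\delta^\sigma)\cong(C^*_\mu(\A_\sigma),\delta^\sigma_\mu).
\]
Reduced versions were known before for discrete groups and for crossed products
\cite{Yamashita,BNS}. The proof in \cite{BE:Fell} starts from F.~Abadie's
description of $B$ as an algebra of kernels \cite{Abadie}. A faithful
representation of that algebra is constructed in order to extend $\phi$ to
$L^\infty(G)$. A Borel section of $G_\sigma\onto G$ then gives an isomorphism
between algebras of measurable kernels, and a result of \cite{BE:deformation}
on such extensions of $\phi$ relates this isomorphism to $B_\sigma$.

The purpose of this paper is to replace all of these steps by one formula. If
$\A$ and $C_0(G)$ act covariantly on a Hilbert module $M$, then $\A_\sigma$ and
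$C_0(G)$ act covariantly on $E\otimes_{C_0(G)}M$, with
\[
[a,\tig]\cdot(\xi\otimes m)=\lambda_\tig\xi\otimes a\cdot m .
\]
Tensoring with the conjugate of $E$ reverses the construction. Hence
$E\otimes_\phi B$ is an invertible correspondence between the two crossed
products, and the left algebra of an invertible correspondence is its algebra
of compact operators. Equivariance holds because left and right translations
commute. The details are in Section~\ref{sec-twist}.

The two companion results of \cite{BE:Fell} are proved afterwards; the main
proof does not depend on them. Section~\ref{sec-AE} treats deformation by
automorphisms in the sense of B.~Abadie and Exel \cite{AE}, which is
\cite[Theorem~4.3]{BE:Fell}. There we keep the change of variables used by Buss
and Echterhoff, and only remove the need for the algebra of kernels.
Section~\ref{sec-cont} treats continuous families of twists, which is
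\cite[Theorem~7.19]{BE:Fell}.

Several ingredients are not new. The module $E\otimes_\phi B$ comes from
\cite{BE:deformation}, and \cite[Proposition~6.21]{BE:Fell} shows, by means of
the isomorphism of kernel algebras, that it implements the isomorphism in the
theorem. Tensoring with a regular representation is a classical device of Fell
(see \cite{ExelNg} for bundles), and projective versions appear in
\cite{Yamashita,BNS}. Lemmas~\ref{lem-invertible} and~\ref{lem-cov} are known,
and we include their short proofs. No result of \cite{BE:Fell} is used.

\section{Coactions, Landstad duality and correspondences}

Throughout, $G$ is a locally compact group. We make no separability assumptions.
Left and right translations of functions on a group are written
$(\lambda_gf)(s)=f(g^{-1}s)$ and $(\rt_gf)(s)=f(sg)$.

\subsection{Crossed products by coactions}
Our reference is \cite[Appendix~A]{EKQR}. Let
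$\delta\colon A\to\M(A\otimes C^*(G))$ be a coaction, and let
$w_G\in\M(C_0(G)\otimes C^*(G))$ be the canonical unitary $s\mapsto u_s$. Two
nondegenerate representations $\pi$ of $A$ and $\kappa$ of $C_0(G)$ on a Hilbert
module form a \emph{covariant pair} if
\begin{equation}\label{eq-cov-def}
(\pi\otimes\id)(\delta(a))=w_\kappa(\pi(a)\otimes1)w_\kappa^*
\quad(a\in A),\qquad w_\kappa:=(\kappa\otimes\id)(w_G).
\end{equation}
On $L^2(G,A)$ we have the covariant pair consisting of
$j=(\id\otimes\lambda)\circ\delta$ and the representation $\phi$ by
multiplication operators. The crossed product $B=A\rtimes_\delta\dualG$ is the
closed span of $\phi(C_0(G))j(A)$. It has the following universal property: for
every covariant pair $(\pi,\kappa)$ there is a unique nondegenerate
representation of $B$, the \emph{integrated form}, which carries $j$ to $\pi$
and $\phi$ to $\kappa$. The dual action $\beta$ is determined by
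$\beta_g\circ j=j$ and $\beta_g\circ\phi=\phi\circ\rt_g$. We call
$(B,\beta,\phi)$ the \emph{dual triple} of $(A,\delta)$.

A \emph{weak $G\rtimes G$-algebra} is any triple $(B,\beta,\phi)$ in which
$\beta$ is an action of $G$ on $B$ and $\phi\colon C_0(G)\to\M(B)$ is a
nondegenerate $\rt$--$\beta$ equivariant homomorphism. We fix a \emph{duality
crossed-product functor} $\rtimes_\mu$, that is, a crossed-product functor whose
crossed products all carry dual coactions. Examples are $\rtimes_{\max}$ and
$\rtimes_r$. A coaction is a \emph{$\mu$-coaction} if the canonical surjection
$B\rtimes_{\beta,\max}G\to A\otimes\K(L^2(G))$ factors through an isomorphism on
$B\rtimes_{\beta,\mu}G$. The deformed coactions are defined by means of the
following form of Landstad duality.

\begin{theorem}[{\cite[Theorem 4.3]{BE:GFPA}, see also
\cite[Theorem 2.4]{BE:deformation}}]\label{thm-Landstad}
Every weak $G\rtimes G$-algebra is isomorphic to the dual triple of a
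$\mu$-coaction, and this $\mu$-coaction is unique up to isomorphism.
\end{theorem}

We call it the \emph{$\mu$-Landstad coaction} of the triple.

\subsection{Invertible correspondences}
Let $\X$ be a Hilbert $B$-module and let $\Xi\colon B\to\Lb(\Y)$ be a
representation on a Hilbert module $\Y$. The homomorphism $T\mapsto T\otimes1$
from $\Lb(\X)$ to $\Lb(\X\otimes_B\Y)$ is injective if $\Xi$ is injective, and
it maps compact operators to compact operators if $\Xi(B)\subseteq\K(\Y)$
\cite[Chapter~4]{Lance}. This gives the next lemma, for which see also
\cite[Lemma~2.4]{EKQR} and \cite{Schweizer}.

\begin{lemma}\label{lem-invertible}
Let $\X$ be a Hilbert $B$-module and $\Y$ a Hilbert $C$-module, with
nondegenerate left actions $\Theta\colon C\to\Lb(\X)$ and
$\Xi\colon B\to\Lb(\Y)$. Suppose that there are unitaries
$\X\otimes_B\Y\cong C$ and $\Y\otimes_C\X\cong B$ which intertwine the left
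actions. Then $\Theta$ is an isomorphism of $C$ onto $\K(\X)$.
\end{lemma}

\begin{proof}
Let $\Lambda\colon\Lb(\X)\to\Lb(\X\otimes_B\Y)\cong\M(C)$ be the map
$T\mapsto T\otimes1$. Then $\Lambda\circ\Theta=\id_C$, so $\Theta$ is injective.
By symmetry $\Xi$ is injective, and hence so is $\Lambda$.

Since $\K(\X)$ acts nondegenerately on $\X\otimes_B\Y\cong C$, the elements
$\Lambda(T)c=\Lambda(T\Theta(c))$ with $T\in\K(\X)$ and $c\in C$ span a dense
subspace of $C$. Thus $\Lambda(\Theta(C))=C\subseteq\Lambda(\K(\X))$, and so
$\Theta(C)\subseteq\K(\X)$. By symmetry $\Xi(B)\subseteq\K(\Y)$. It follows that
$\Lambda(\K(\X))\subseteq C=\Lambda(\Theta(C))$, which gives
$\K(\X)\subseteq\Theta(C)$.
\end{proof}

\section{Fell bundles}

Let $p\colon\A\to G$ be a Fell bundle \cite{FD} with fibres $A_g$, not
necessarily saturated. A \emph{representation} of $\A$ on a Hilbert module $M$
is a map $\pi\colon\A\to\Lb(M)$ which is linear on fibres, preserves products
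and adjoints, and makes $a\mapsto\pi(a)m$ continuous for each $m\in M$. Since
$\|\pi(a)\|\le\|a\|$, it is enough to test continuity along compactly supported
continuous sections and on a total set of vectors. We call $\pi$ nondegenerate
if $\pi|_{A_e}$ is. The bundle sits in $\M(C^*(\A))$, and restriction to $\A$
identifies the nondegenerate representations of $C^*(\A)$ with those of $\A$
(see \cite[Chapter~VIII]{FD} and \cite[Proposition~2.1]{BE:Max}).

The dual coaction on $C^*(\A)$ is given by $\delta_\A(a)=a\otimes u_g$ for
$a\in A_g$. We refer to its covariant pairs and its dual triple as those of
$\A$. The algebra $C^*_\mu(\A)$ is the quotient of $C^*(\A)$ on which
$\delta_\A$ descends to a $\mu$-coaction $\delta_\mu$, and the quotient map
induces an isomorphism of dual triples (see \cite[Theorem~3.1 and \S4]{BE:Max}
and \cite[\S2]{BE:Fischer}). In other words,
\begin{equation}\label{eq-mu}
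(C^*_\mu(\A),\delta_\mu)\text{ is the $\mu$-Landstad coaction of the dual triple
of }\A .
\end{equation}

The following unpacking of \eqref{eq-cov-def} is also recorded in
\cite[Proposition~3.7]{BE:Fell}.

\begin{lemma}\label{lem-cov}
Nondegenerate representations $\pi$ of $\A$ and $\kappa$ of $C_0(G)$ on $M$ form
a covariant pair if and only if
\begin{equation}\label{eq-cov}
\pi(a)\kappa(f)=\kappa(\lambda_gf)\pi(a)\qquad(g\in G,\ a\in A_g,\ f\in C_0(G)).
\end{equation}
In particular, $\pi(A_e)$ then commutes with $\kappa$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq-cov-def} are nondegenerate representations of $C^*(\A)$.
So they agree if and only if
$(\pi(a)\otimes u_g)w_\kappa=w_\kappa(\pi(a)\otimes1)$ for all $a\in A_g$ and
$g\in G$. Slice maps by the functionals $f\in C^*(G)^*=B(G)\subseteq C_b(G)$
separate points, and they turn this equation into
$\pi(a)\kappa(\lambda_{g^{-1}}f)=\kappa(f)\pi(a)$. This is equivalent to
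\eqref{eq-cov}, because $B(G)\cap C_0(G)$ is norm dense in $C_0(G)$ and $C_0(G)$
is strictly dense in $C_b(G)$.
\end{proof}

\section{Deformation of Fell bundles by twists}\label{sec-twist}

Let $\sigma=(\T\into G_\sigma\overset{q}{\onto}G)$ be a twist, that is, a central
extension of locally compact groups. We write $g=q(\tig)$ for
$\tig\in G_\sigma$, and we identify $C_0(G)$ with the $\T$-invariant functions in
$C_0(G_\sigma)$. For $k=\pm1$ put
\[
E_k=\{\xi\in C_0(G_\sigma):\xi(z\tig)=\bar z^k\xi(\tig)
\text{ for all }z\in\T,\ \tig\in G_\sigma\}.
\]
This is a Hilbert $C_0(G)$-module with inner product $\bar\xi\eta$, and $E_{-k}$
consists of the complex conjugates of the functions in $E_k$. Each point $\tig$
admits some $\xi\in E_k$ with $\xi(\tig)\ne0$: extend $z\tig\mapsto\bar z^k$ to a
function $h\in C_c(G_\sigma)$ and put $\xi=\int_\T z^kh(z\,\cdot\,)\dd z$. Hence
the products $E_{-k}E_k$ span a dense ideal of $C_0(G)$.

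We recall the two constructions that are to be compared, from
\cite{BE:deformation} and \cite{BE:Fell}.

\begin{definition}
Let $(B,\beta,\phi)$ be the dual triple of a $\mu$-coaction $(A,\delta)$. On
$\X=E_1\otimes_\phi B$ define
\[
\epsilon_\tig(\xi\otimes b)=\rt_\tig\xi\otimes\beta_g(b),\qquad
\phi_\sigma(f)(\xi\otimes b)=f\xi\otimes b ,
\]
and put $B_\sigma=\K(\X)$ and $(\beta_\sigma)_g=\Ad\epsilon_\tig$. The
\emph{deformation} $(A^\sigma,\delta^\sigma)$ is the $\mu$-Landstad coaction of
$(B_\sigma,\beta_\sigma,\phi_\sigma)$.
\end{definition}

\begin{definition}
Let $q^*\A=\{(a,\tig)\in\A\times G_\sigma:a\in A_g\}$. For $n\in\{0,1\}$ let
$\A^n$ be its orbit space under the action $z\cdot(a,\tig)=(\bar z^na,z\tig)$ of
$\T$. This is a Fell bundle over $G$, in which
\[
[a,\tig]_n[b,\tih]_n=[ab,\tig\tih]_n,\qquad
[a,\tig]_n^*=[a^*,\tig^{-1}]_n,\qquad
[a,z\tig]_n=z^n[a,\tig]_n .
\]
We have $\A^0=\A$ via $[a,\tig]_0=a$, since $q$ is open. The \emph{twisted Fell
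bundle} is $\A_\sigma:=\A^1$.
\end{definition}

In the next two lemmas, $(n,k)$ is either $(0,1)$ or $(1,-1)$, and $(\pi,\kappa)$
is a covariant pair for $\A^n$ on a Hilbert module $M$.

\begin{lemma}\label{lem-twist}
The formulas
\begin{align*}
\pi^{(k)}([a,\tig]_{n+k})(\xi\otimes m)
&=\lambda_\tig\xi\otimes\pi([a,\tig]_n)m,\\
\kappa^{(k)}(f)(\xi\otimes m)&=f\xi\otimes m
\end{align*}
define a covariant pair for $\A^{n+k}$ on $E_k\otimes_\kappa M$.
\end{lemma}

\begin{proof}
Give the algebraic tensor product $E_k\odot M$ the semi-inner product
$\ip{\xi\otimes m}{\eta\otimes m'}=\ip{m}{\kappa(\bar\xi\eta)m'}$, and put
$T_{a,\tig}=\lambda_\tig\odot\pi([a,\tig]_n)$. These operators are linear in $a$
and satisfy $T_{a,\tig}T_{b,\tih}=T_{ab,\tig\tih}$. With $c=[a,\tig]_n$,
equation~\eqref{eq-cov} gives
\begin{equation}\label{eq-adjoint}
\pi(c)^*\kappa\big(\overline{\lambda_\tig\xi}\;\eta\big)
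=\kappa\big(\bar\xi\;\lambda_{\tig^{-1}}\eta\big)\pi(c^*).
\end{equation}
This says that $T_{a^*,\tig^{-1}}$ is a formal adjoint of $T_{a,\tig}$. Hence,
for $v\in E_k\odot M$,
\[
\ip{T_{a,\tig}v}{T_{a,\tig}v}=\ip{v}{(1\odot\pi(c^*c))v}\le\|a\|^2\ip vv .
\]
The inequality holds because $S=(\|a\|^2-\pi(c^*c))^{1/2}$ commutes with
$\kappa$, so that the difference of the two sides is
$\ip{(1\odot S)v}{(1\odot S)v}$. Thus $T_{a,\tig}$ induces an adjointable
operator of norm at most $\|a\|$ on $E_k\otimes_\kappa M$.

The map $(a,\tig)\mapsto\lambda_\tig\xi\otimes\pi([a,\tig]_n)m$ is continuous on
$q^*\A$. Moreover $\lambda_{z\tig}=z^k\lambda_\tig$ on $E_k$, so
$T_{a,z\tig}=z^{n+k}T_{a,\tig}$. Therefore $T$ descends to a representation
$\pi^{(k)}$ of $\A^{n+k}$. On the unit fibre it equals $1\otimes\pi$, so it is
nondegenerate. Clearly $\kappa^{(k)}$ is a nondegenerate representation, and
\eqref{eq-cov} follows from $\lambda_\tig(f\xi)=(\lambda_gf)(\lambda_\tig\xi)$.
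\end{proof}

We call $(\pi^{(k)},\kappa^{(k)})$ the \emph{$k$-twist} of $(\pi,\kappa)$.

\begin{lemma}\label{lem-untwist}
The formula $U(\eta\otimes\xi\otimes m)=\kappa(\eta\xi)m$ defines a unitary
\[
U\colon E_{-k}\otimes_{\kappa^{(k)}}(E_k\otimes_\kappa M)\to M
\]
which carries the $(-k)$-twist of the $k$-twist of $(\pi,\kappa)$ to
$(\pi,\kappa)$.
\end{lemma}

\begin{proof}
The inner product of $\eta\otimes\xi\otimes m$ and $\eta'\otimes\xi'\otimes m'$
is $\ip{m}{\kappa(\bar\xi\bar\eta\eta'\xi')m'}$, so $U$ is isometric. It is onto
because $E_{-k}E_k$ spans a dense subspace of $C_0(G)$. It obviously intertwines
the representations of $C_0(G)$. Finally, for $c=[a,\tig]_n$,
\[
U(\lambda_\tig\eta\otimes\lambda_\tig\xi\otimes\pi(c)m)
=\kappa(\lambda_g(\eta\xi))\pi(c)m=\pi(c)\,U(\eta\otimes\xi\otimes m).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 6.17]{BE:Fell}}]\label{thm-main}
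Let $\A$ be a Fell bundle over $G$ with dual triple $(B,\beta,\phi)$, and let
$\sigma$ be a twist over $G$. Then $(B_\sigma,\beta_\sigma,\phi_\sigma)$ is
isomorphic to the dual triple $(C,\gamma,\psi)$ of $\A_\sigma$. Consequently, for
every duality crossed-product functor $\rtimes_\mu$, the deformation
$(A^\sigma,\delta^\sigma)$ of $(A,\delta)=(C^*_\mu(\A),\delta_\mu)$ is isomorphic
to the dual coaction $(C^*_\mu(\A_\sigma),\delta^\sigma_\mu)$.
\end{theorem}

\begin{proof}
Consider the canonical covariant pairs $(j_B,\phi)$ for $\A$ and $(j_C,\psi)$ for
$\A_\sigma$, acting on the Hilbert modules $B$ and $C$. The $1$-twist of the
first and the $(-1)$-twist of the second have integrated forms
\[
\Theta\colon C\to\Lb(\X),\quad\X=E_1\otimes_\phi B,
\qquad\text{and}\qquad
\Xi\colon B\to\Lb(\Y),\quad\Y=E_{-1}\otimes_\psi C .
\]
The canonical unitary
\[
\X\otimes_B\Y\to E_1\otimes_{C_0(G)}\Y,\qquad
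(\xi\otimes b)\otimes y\mapsto\xi\otimes\Xi(b)y,
\]
carries $\Theta(j_C([a,\tig]_1))\otimes1$ to $\lambda_\tig\otimes\Xi(j_B(a))$, and
$\Theta(\psi(f))\otimes1$ to multiplication by $f$ on $E_1$. These operators form
the $1$-twist of the $(-1)$-twist of $(j_C,\psi)$. So Lemma~\ref{lem-untwist}
gives a unitary $\X\otimes_B\Y\cong C$ which intertwines the left actions of $C$.
The same argument with the roles exchanged gives $\Y\otimes_C\X\cong B$. By
Lemma~\ref{lem-invertible}, $\Theta$ is an isomorphism of $C$ onto
$\K(\X)=B_\sigma$.

By construction $\Theta\circ\psi=\phi_\sigma$. Left and right translations
commute and $\beta$ fixes $j_B(\A)$, so $\epsilon_\tih$ commutes with
$\Theta(j_C([a,\tig]_1))=\lambda_\tig\otimes j_B(a)$. Also
$\Ad\epsilon_\tih\circ\phi_\sigma=\phi_\sigma\circ\rt_h$. Thus
$(\beta_\sigma)_h\circ\Theta$ and $\Theta\circ\gamma_h$ are integrated forms of
the same covariant pair, and so they are equal. This proves the first assertion.
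The second follows from \eqref{eq-mu} and the uniqueness in
Theorem~\ref{thm-Landstad}.
\end{proof}

\section{Abadie--Exel deformation}\label{sec-AE}

Let $\alpha$ be an action of $G$ on $\A$ by fibre-preserving automorphisms, such
that $(t,a)\mapsto\alpha_t(a)$ is continuous (see Remark~\ref{rem-cont}).
Following \cite{AE}, let $\A_\alpha$ be the Banach bundle $\A$ with the
operations
\[
a\diamond b=a\,\alpha_g(b),\qquad a^\diamond=\alpha_{g^{-1}}(a^*)
\qquad(a\in A_g,\ b\in\A).
\]
Let $(B,\beta,\phi)$ be the dual triple of $\A$. There is an action
$\tilde\alpha$ on $B$ with $\tilde\alpha_t\circ j_B=j_B\circ\alpha_t$ and
$\tilde\alpha_t\circ\phi=\phi$, and it commutes with $\beta$. The
\emph{Abadie--Exel deformation} $(A^\alpha,\delta^\alpha)$ of
$(C^*_\mu(\A),\delta_\mu)$ is the $\mu$-Landstad coaction of
$(B,\tilde\alpha\cdot\beta,\phi)$, where
$(\tilde\alpha\cdot\beta)_t=\tilde\alpha_t\beta_t$.

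\begin{theorem}[{\cite[Theorem 4.3]{BE:Fell}}]\label{thm-AE}
The triple $(B,\tilde\alpha\cdot\beta,\phi)$ is canonically isomorphic to the
dual triple $(C,\gamma,\psi)$ of $\A_\alpha$. Hence $(A^\alpha,\delta^\alpha)$ is
isomorphic to the dual coaction on $C^*_\mu(\A_\alpha)$.
\end{theorem}

\begin{proof}
By definition, $B$ acts on $L^2(G,C^*(\A))$ and $C$ acts on
$L^2(G,C^*(\A_\alpha))$. For $a\in A_g$, define operators on these two modules,
respectively, by
\[
(\pi_-(a)\zeta)(s)=\alpha_{s^{-1}}(a)\,\zeta(g^{-1}s),\qquad
(\pi_+(a)\zeta)(s)=\alpha_s(a)\diamond\zeta(g^{-1}s).
\]
The identities
\begin{align*}
\alpha_{s^{-1}}(a)\,\alpha_{(g^{-1}s)^{-1}}(b)&=\alpha_{s^{-1}}(a\diamond b),&
\alpha_{(gs)^{-1}}(a)^*&=\alpha_{s^{-1}}(a^\diamond),\\
\alpha_s(a)\diamond\alpha_{g^{-1}s}(b)&=\alpha_s(ab),&
\alpha_{gs}(a)^\diamond&=\alpha_s(a^*)
\end{align*}
show that $\pi_-$ preserves the operations of $\A_\alpha$ and that $\pi_+$
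preserves those of $\A$. Continuity and nondegeneracy follow from the continuity
of $\alpha$, by testing on compactly supported continuous $\zeta$. Both maps
satisfy \eqref{eq-cov} with the multiplication operators. So we obtain integrated
forms $\Theta\colon C\to\Lb(L^2(G,C^*(\A)))$ and
$\Xi\colon B\to\Lb(L^2(G,C^*(\A_\alpha)))$, and $\Theta\circ\psi=\phi$.

Let $\Gamma$ be the space of compactly supported continuous functions
$F\colon G\times G\to\A$ with $F(g,s)\in A_g$, normed by
$\int_G\sup_s\|F(g,s)\|\dd g$. By a partition of unity in the variable $s$, the
elementary functions $f(s)a(g)$, with $f\in C_c(G)$ and $a\in C_c(\A)$, span a
dense subspace. The formula
\[
(I_B(F)\zeta)(s)=\int_GF(g,s)\,\zeta(g^{-1}s)\dd g
\]
defines a contraction $I_B$ which sends $f(s)a(g)$ to $\phi(f)j_B(a)$. So $I_B$
maps $\Gamma$ onto a dense subspace of $B$. Define $I_C\colon\Gamma\to C$ in the
same way, using $\diamond$. Put $F^\pm(g,s)=\alpha_{s^{\pm1}}(F(g,s))$. The maps
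$F\mapsto F^\pm$ are mutually inverse isometries of $\Gamma$, and
\[
\Theta(I_C(F))=I_B(F^-),\qquad\Xi(I_B(F))=I_C(F^+).
\]
Indeed, this holds by definition for elementary $F$, and then for all $F$ by
continuity. Thus $\Theta$ and $\Xi$ are mutually inverse isomorphisms between $C$
and $B$.

Put $F_t(g,s)=F(g,st)$. Checking again on elementary functions, we get
$\beta_tI_B(F)=I_B(F_t)$, $\gamma_tI_C(F)=I_C(F_t)$ and
$\tilde\alpha_tI_B(F)=I_B(\alpha_t\circ F)$. Since
$(F_t)^-=\alpha_t\circ(F^-)_t$, it follows that
$\Theta\gamma_t=\tilde\alpha_t\beta_t\Theta$. The last assertion follows from
\eqref{eq-mu} and Theorem~\ref{thm-Landstad}.
\end{proof}

\begin{remark}\label{rem-cont}
In \cite{BE:Fell} the continuity of $\alpha$ is phrased in terms of sections.
Our hypothesis is no stronger: it follows once each $\alpha_t$ is a homeomorphism
and $\A_\alpha$ is a Fell bundle in the topology of $\A$, as is the case there.
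Indeed, $\alpha_{p(a)}(a)=(a^*)^\diamond$ and
$\alpha_{p(a)^{-1}}(a)=(a^\diamond)^*$ then depend continuously on $a$. If
$t_i\to e$, $b_i\to b$ and $v$ is a continuous section, we obtain
\[
\alpha_{t_i}\big(v(t_i^{-1})v(t_i)b_i\big)
=\alpha_{t_i}(v(t_i^{-1}))\,\big(\alpha_{t_i}(v(t_i))\diamond b_i\big)
\to v(e)^2b .
\]
The distance from the left side to $\alpha_{t_i}(b_i)$ tends to $\|v(e)^2b-b\|$.
Letting $v(e)$ run through an approximate unit of $A_e$ gives
$\alpha_{t_i}(b_i)\to b$.
\end{remark}

\section{Continuous fields}\label{sec-cont}

The argument of Section~\ref{sec-twist} makes no choice of section, and so it
carries over to families. Let $X$ be a locally compact Hausdorff space, and let
$\Sigma=(X\times\T\into\G\onto X\times G)$ be a central extension of group
bundles over $X$. Write $\G_g$ for the inverse image of $X\times\{g\}$. We say
that a function $\xi$ on $\G$ or on $\G_g$ has \emph{weight} $k$ if
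$\xi(z\tig)=\bar z^k\xi(\tig)$ for $z\in\T$. Now $E_k$ denotes the functions of
weight $k$ in $C_0(\G)$. Averaging over $\T$ as before shows that it is a full
Hilbert $C_0(X\times G)$-module.

For $n\in\{0,1\}$ let $\A^n$ be the Fell bundle over $G$ whose fibre $A^n_g$
consists of the functions of weight $n$ in $C_0(\G_g,A_g)$, with operations
\[
(ab)(\tig\tih)=a(\tig)b(\tih),\qquad a^*(\tig)=a(\tig^{-1})^* .
\]
Let $S_n$ be the space of compactly supported continuous functions $c\colon\G\to\A$
of weight $n$ with $c(\G_g)\subseteq A_g$. The topology of $\A^n$ is the one
determined by the sections $g\mapsto c_g:=c|_{\G_g}$, $c\in S_n$. Then $\A^1$ is
the deformed bundle $\A_\Sigma$ of \cite[\S7]{BE:Fell}, viewed as a bundle over
$G$. The bundle $\A^0$ has fibres $C_0(X,A_g)$. Its crossed product is
$C_0(X,B)$, where $(B,\beta,\phi)$ is the dual triple of $\A$.

Let $(\pi,\kappa)$ be a covariant pair for $\A^n$ on $M$. The algebra $C_0(X)$
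acts by central multipliers on $A^n_e=C_0(X,A_e)$. So it acts nondegenerately on
$M$, commuting with $\pi$ and $\kappa$. Together with $\kappa$ this gives a
nondegenerate representation of $C_0(X\times G)$. We still call it $\kappa$, and
it still satisfies \eqref{eq-cov}. In particular, the structure map $\psi$ in the
dual triple of $\A_\Sigma$ extends to $C_0(X\times G)$.

The deformed triple $(B_\Sigma,\beta_\Sigma,\phi_\Sigma)$ of
\cite[\S6]{BE:deformation} is given by
\[
B_\Sigma=\K(\X),\qquad\X=E_1\otimes_{C_0(X\times G)}C_0(X,B).
\]
Here $\phi_\Sigma$ is multiplication by $C_0(X\times G)$ on $E_1$. The action
$\beta_\Sigma$ is $C_0(X)$-linear, and over $x\in X$ it is $\beta_{\sigma_x}$,
where $\sigma_x$ is the fibre of $\Sigma$ at $x$.

\begin{theorem}[{\cite[Theorem 7.19]{BE:Fell}}]\label{thm-family}
The triple $(B_\Sigma,\beta_\Sigma,\phi_\Sigma)$ is isomorphic to the dual triple
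$(C,\gamma,\psi)$ of $\A_\Sigma$, compatibly with the structure maps on
$C_0(X\times G)$.
\end{theorem}

\begin{proof}
We first prove the analogue of Lemma~\ref{lem-twist}. Let $(n,k)$ be $(0,1)$ or
$(1,-1)$, and let $(\pi,\kappa)$ be a covariant pair for $\A^n$ on $M$. A function
$\ell\in C_0(\G_g)$ of weight $k$ acts on $E_k$ by
$(\lambda_\ell\xi)(\tig\tih)=\ell(\tig)\xi(\tih)$, $\tig\in\G_g$. Multiplying such
functions and taking adjoints by the same rules as in $\A^n$, we have
\[
\lambda_\ell\lambda_{\ell'}=\lambda_{\ell\ell'},\qquad
\overline{\lambda_\ell\xi}\;\eta=\lambda_g\big(\bar\xi\;\lambda_{\ell^*}\eta\big).
\]
For $a\in A^n_g$ the pointwise product $\ell\cdot a$ lies in $A^{n+k}_g$. Given a
finite sum $c=\sum_i\ell_i\cdot a_i$ in this fibre, put
$T=\sum_i\lambda_{\ell_i}\odot\pi(a_i)$. As in \eqref{eq-adjoint}, $T$ has the
formal adjoint $\sum_i\lambda_{\ell_i^*}\odot\pi(a_i^*)$. Each
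$\lambda_{\ell_i^*\ell_j}$ is multiplication by a function in $C_0(X)$, which can
be moved across the tensor sign. Hence
\[
\ip{Tv}{Tv}=\ip{v}{(1\odot\pi(c^*c))v}\le\|c\|^2\ip vv ,
\]
where both unit fibres are identified with $C_0(X,A_e)$. So $\pi^{(k)}(c):=T$ is
well defined and contractive on such sums, and it preserves products and
adjoints.

Given $c\in S_{n+k}$, fullness provides finitely many compactly supported
$\xi_i\in E_k$ with $\sum_i|\xi_i|^2=1$ on the support of $c$. Then
$c=\sum_i\xi_i\cdot(\bar\xi_i\cdot c)$ with $\bar\xi_i\cdot c\in S_n$. Thus the
sums above are dense in every fibre, and $\pi^{(k)}$ extends to $\A^{n+k}$.
Moreover,
\[
\pi^{(k)}(c_g)(\xi\otimes m)
=\sum_i\lambda_{(\xi_i)_g}\xi\otimes\pi\big((\bar\xi_i\cdot c)_g\big)m .
\]
For compactly supported $\xi$ this is continuous in $g$, because
$(g,\tih)\mapsto(\lambda_{(\xi_i)_g}\xi)(\tih)$ is a compactly supported continuous
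function on $G\times\G$. On the unit fibre $\pi^{(k)}=1\otimes\pi$, so it is
nondegenerate, and $\lambda_\ell(f\xi)=(\lambda_gf)(\lambda_\ell\xi)$ gives
covariance. We thus have a $k$-twist $(\pi^{(k)},\kappa^{(k)})$, where
$\kappa^{(k)}$ is multiplication by $C_0(X\times G)$ on $E_k$.

The map $U$ of Lemma~\ref{lem-untwist} is unitary and $C_0(X\times G)$-linear for
the same reasons as before. Let $\ell,\ell'\in C_0(\G_g)$ have weights $k$ and
$-k$, so that $\ell'\cdot\ell\in C_0(X)$. Then
\[
U(\lambda_{\ell'}\eta\otimes\lambda_\ell\xi\otimes\pi(a)m)
=\kappa\big((\ell'\cdot\ell)\,\lambda_g(\eta\xi)\big)\pi(a)m
=\pi(\ell'\cdot\ell\cdot a)\,U(\eta\otimes\xi\otimes m).
\]
The elements $\ell'\cdot\ell\cdot a$ span a dense subspace of $A^n_g$, so
Lemma~\ref{lem-untwist} holds as well.

The first paragraph of the proof of Theorem~\ref{thm-main} uses only these two
lemmas and Lemma~\ref{lem-invertible}. With $C_0(X,B)$ in place of $B$, it gives
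an isomorphism $\Theta\colon C\to\K(\X)$, and $\Theta\circ\psi=\phi_\Sigma$ on
$C_0(X\times G)$. On the fibre of $\X$ over $x$, the operator
$\Theta(j_C(\ell\cdot a))$ acts as $\ell(\tig)\lambda_\tig\otimes j_B(a(x))$, for
any $\tig\in\G_g$ over $x$. As before, this operator is fixed by
$\beta_{\sigma_x}$. Hence $\beta_\Sigma$ fixes $\Theta(j_C(\A_\Sigma))$. Since
$\phi_\Sigma$ is equivariant for right translation, $\Theta$ is
$\gamma$--$\beta_\Sigma$ equivariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} B.~Abadie and R.~Exel, \emph{Deformation quantization via Fell
bundles}, Math. Scand. \textbf{89} (2001), 135--160.

\bibitem{Abadie} F.~Abadie, \emph{Enveloping actions and Takai duality for partial
actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{BNS} J.~Bhowmick, S.~Neshveyev, and A.~Sangha, \emph{Deformation of
operator algebras by Borel cocycles}, J. Funct. Anal. \textbf{265} (2013),
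983--1001.

\bibitem{BE:GFPA} A.~Buss and S.~Echterhoff, \emph{Universal and exotic
generalized fixed-point algebras for weakly proper actions and duality}, Indiana
Univ. Math. J. \textbf{63} (2014), 1659--1701.

\bibitem{BE:Max} A.~Buss and S.~Echterhoff, \emph{Maximality of dual coactions on
sectional $C^*$-algebras of Fell bundles and applications}, Studia Math.
\textbf{229} (2015), 233--262.

\bibitem{BE:deformation} A.~Buss and S.~Echterhoff, \emph{A new approach to
deformation of $C^*$-algebras via coactions}, arXiv:2305.09997.

\bibitem{BE:Fell} A.~Buss and S.~Echterhoff, \emph{Deformation of Fell bundles},
arXiv:2402.04369.

\bibitem{BE:Fischer} A.~Buss and S.~Echterhoff, \emph{Fischer's approach to
deformation of coactions}, arXiv:2507.03563.

\bibitem{EKQR} S.~Echterhoff, S.~Kaliszewski, J.~Quigg, and I.~Raeburn, \emph{A
categorical approach to imprimitivity theorems for $C^*$-dynamical systems}, Mem.
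Amer. Math. Soc. \textbf{180} (2006), no.~850.

\bibitem{ExelNg} R.~Exel and C.-K.~Ng, \emph{Approximation property of
$C^*$-algebraic bundles}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002),
509--522.

\bibitem{FD} J.~M.~G.~Fell and R.~S.~Doran, \emph{Representations of
$^*$-algebras, locally compact groups, and Banach $^*$-algebraic bundles}, Vols.~1
and~2, Academic Press, 1988.

\bibitem{Kasprzak} P.~Kasprzak, \emph{Rieffel deformation via crossed products},
J. Funct. Anal. \textbf{257} (2009), 1288--1332.

\bibitem{Lance} E.~C.~Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc.
Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem{Rieffel} M.~A.~Rieffel, \emph{Deformation quantization for actions of
$\mathbb R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{Schweizer} J.~Schweizer, \emph{Crossed products by $C^*$-correspondences
and Cuntz--Pimsner algebras}, in: $C^*$-algebras (M\"unster, 1999), Springer,
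2000, 203--226.

\bibitem{Yamashita} M.~Yamashita, \emph{Deformation of algebras associated with
group cocycles}, arXiv:1107.2512.

\end{thebibliography}

\end{document}
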